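\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Infinitely many prime links with trivial\\Links--Gould polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the two-variable Links--Gould polynomial $LG^{2,1}$ does
not detect the unlink. For every sufficiently large $\ell$, it vanishes
identically on infinitely many prime, nonsplit links of $\ell$
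components. This follows from a realisation theorem: every linear
combination of the operators assigned to antiparallel $(2,2)$-tangles is
a scalar multiple of the operator assigned to a single tangle. To prove
it, we build tangles which perform addition up to an unwanted factor,
and remove that factor by an argument with Banach algebras.

\medskip\noindent
\textbf{Keywords}\quad Link, unlink, tangle, Links--Gould invariant,
Alexander-Conway polynomial, Lie superalgebra
\end{abstract}

\section{Introduction}

The quantum superalgebra $U_q[gl(m|n)]$ has a family of
$2^{mn}$-dimensional representations depending on a complex parameter
$\alpha$. This family yields the Links--Gould invariant
$LG^{m,n}(\tau,q)$ of oriented links, where $\tau=q^{-\alpha}$.
The invariant $LG^{1,1}$ is the Alexander-Conway polynomial $\Delta$,
and the first genuinely two-variable case is the Links--Gould polynomial
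$LG=LG^{2,1}$ \cite{DKL,LG}.
Ishii \cite{Ishii06} found that $LG$ reduces to $\Delta$, and De Wit,
Ishii and Links \cite{DIL} proved the same for every $LG^{m,1}$.
A second reduction, to $\Delta^m$, was conjectured in \cite{DIL} and
established in \cite{Kohli,KPM}.

It is natural to ask how much of the information lost by $\Delta$ is
recovered by the second variable.
The polynomial $LG$ improves on $\Delta$ as a bound for the genus
\cite{KT} and as an obstruction to fibredness \cite{LNV}.
It distinguishes the Allen--Swenberg links from the connected sum of two
Hopf links, which $\Delta$ does not \cite{CHK}.
Like $\Delta$, it vanishes on split links, and it is nonzero on nonsplit
alternating links \cite{HK}.
However, whilst $\Delta$ also vanishes on many nonsplit links, we know
of no earlier example of a nonsplit link on which $LG$ vanishes.

Our main result, Theorem~\ref{thm:links}, is that for every sufficiently
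large $\ell$ there are infinitely many prime, nonsplit links $L$ of
$\ell$ components such that:
\begin{equation}
LG_L(\tau,q)=0 \qquad\text{identically in $\tau$ and $q$.}
\label{eq:main}
\end{equation}
Thus $LG$ detects neither the unlink nor splitness.
The closest earlier result is that of Eliahou, Kauffman and
Thistlethwaite \cite{EKT}, who found nontrivial links with the Jones
polynomial of an unlink. Their doubled Hopf link is one of our
ingredients.

We deduce (\ref{eq:main}) from a stronger statement,
Theorem~\ref{thm:real}.
The operators of antiparallel $(2,2)$-tangles span a three-dimensional
space over a field of rational functions in two variables, and we show
that \emph{every} line in this space is spanned by the operator of a
tangle. In particular, two complementary projectors are realised by
tangles, and gluing these together gives (\ref{eq:main}).

To that end, we first recall the calculus of $(2,2)$-tangles, following
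\cite{CHK,Ishii04}. Next we prove two lemmas of commutative algebra, and
construct some operations on tangles. On a certain line of operators,
with coordinate $w$, these give a map
$(w,w')\mapsto\gamma(w+w')+\kappa$.
Iterating it $a$ times adds $2^a$ terms, but introduces the factor
$\gamma^a$. The key to the proof is that a number of terms polynomial in
$a$ suffices to compensate for this factor.
The proof is not constructive, and it gives no explicit bound on $\ell$.

\section{Tangles and $LG^{2,1}$}

Let $V$ be the four-dimensional $U_q[gl(2|1)]$ module of highest weight
$(0,0|\alpha)$. With the conventions of \cite{DIL}, the braid generator
acts on $V\otimes V$ with eigenvalues $\tau^2$, $-1$ and
$\tau^{-2}q^2$. We set:
\[
u=q^2,\qquad y=-(1-\tau^2)(1-\tau^{-2}q^2),\qquad
\sigma=u+u^{-1},\qquad d=\frac{y(u+1)}{(u-1)^2},
\]
\[
\Lambda=\mathbb{Z}[u^{\pm1},y],\qquad
\Lambda_1=\Lambda[(u-1)^{-1}],\qquad \K=\mathbb{Q}(u,y).
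\]
Congruences modulo $y$ are taken in $\Lambda_1$.
We use the following known facts.
\begin{itemize}
\item[(a)] $LG_L$ is a symmetric integral Laurent polynomial in $\tau^2$
and $\tau^{-2}q^2$, so it lies in $\Lambda$. It vanishes on split links,
is multiplicative under connected sum, and is unchanged when all
orientations are reversed \cite{DKL,Ishii06}.
\item[(b)] $LG_L=\Delta_L(\tau^4)$ at $u=-1$ \cite{DIL,Ishii06}, and
$LG_L=\Delta_L(\tau^2)^2$ at $u=1$ \cite{Kohli}.
\item[(c)] Modulo $y$, that is at $\alpha=0$, the value $LG_L$ is $1$ if
$L$ is a knot and $0$ otherwise \cite{Ishii06}.
\end{itemize}
The characteristic identity of the braid generator gives the values $y$
and $y/u$ for the positive and negative Hopf links. For the positive and
negative trefoils it gives $1+y(y+u+1)$ and $1+y(y+u+1)/u^2$.

By a \emph{tangle} we mean an oriented $(2,2)$-tangle, possibly with
closed components, which represents an endomorphism of $V\otimes V^*$.
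We use the same symbol for a tangle and its operator.
Let $I$ be the identity tangle, which we picture as a vertical band.
Let $E$ be the cup above a cap, and $t$ the band with a full twist made
of two positive crossings.
Let $N(T)$ be the value of $LG$ on the closure of $T$ which joins top to
bottom. Let $D(T)$ be its value on the closure which joins the two top
ends, and the two bottom ends.
The tangles $I$, $E$ and $t$ form a basis of
$\mathrm{End}(V\otimes V^*)$, and an operator $T$ is determined by
$N(T)$, $D(T)$ and $N(Tt^{-1})$; see \cite{CHK}.

Let $\rho T$ be the result of turning $T$ through a right angle and
reversing all orientations. By (a) and the previous sentence, $\rho$
acts linearly on operators. It is an involution, since $\rho^2$ fixes
$I$, $E$ and $t$. Placing $T$ and $T'$ side by side and joining the
adjacent ends gives a tangle $T\oplus T'$, whose operator is
$\rho(\rho T\cdot\rho T')$.

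There is a decomposition $V\otimes V^*=W\oplus Q$, where $W$ is the
irreducible eight-dimensional module of highest weight $(1,0|{-1})$ and
$Q$ is the projective cover of the trivial module.
Neither summand depends on $\alpha$, and $\mathrm{End}(Q)$ is spanned by
the identity and the square-zero map $E$; see \cite{CHK,GHKKW}.
Let $P$ be the projector onto $W$, and let $\lambda(T)$ be the scalar by
which $T$ acts on $W$. Composing with a cap shows that the eigenvalue of
$T$ on $Q$ is $D(T)$. We put $p=\lambda-D$, and use $(D,N,p)$ as
coordinates. The next lemma is a form of Ishii's skein theory for
algebraic tangles \cite{Ishii04}.

\begin{lemma}\label{lem:calc}
We have $I=(1,0,0)$, $E=(0,1,0)$, $P=(0,d,1)$, and:
\begin{align}
t^k&=\bigl(1,\ k\varepsilon+d(u^k-1),\ u^k-1\bigr),
\qquad \varepsilon=-2y/(u-1),\notag\\
\rho(D,N,p)&=(N,D,p),\notag\\
(D,N,p)\cdot(D',N',p')&=(DD',\ ND'+N'D+dpp',\ pD'+p'D+pp').
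\label{eq:prod}
\end{align}
\end{lemma}

\begin{proof}
Put $d'=N(P)$. Every operator has the form $DI+\mu E+pP$, and then
$N=\mu+d'p$. As $E^2=EP=0$, we obtain (\ref{eq:prod}) with $d'$ in place
of $d$. The involution $\rho$ exchanges $D$ with $N$ and $I$ with $E$,
so $p\circ\rho=\eta p$ for some $\eta=\pm1$.
The scalar $\theta=\lambda(t)$ comes from the ribbon element acting on
$W$, so it is a power of $q$.

The equation $N(t\cdot t^{-1})=0$ now gives
$d'(\theta-1)^2=\theta y(u+1)/u$.
The closure of $t\cdot\rho t$ is the positive trefoil, which gives
$\eta d'(\theta-1)^2=y(u+1)$.
Hence $\eta\theta=u$, so $\eta=1$, $\theta=u$ and $d'=d$.
Finally $t=I+\varepsilon E+(u-1)P$, and we take powers.
\end{proof}

Note that $N(T\cdot T')=D(T\oplus T')$.
The tangle $O=t\oplus t^{-1}$ is a band encircled by a ring. For either
orientation of the ring, we have:
\begin{equation}
O=(0,\ y^2/u,\ 2-\sigma),\qquad O^2=(2-\sigma)^2P.
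\label{eq:ring}
\end{equation}

Below, $a_2$ denotes the second coefficient of the Conway polynomial.

\begin{lemma}\label{lem:int}
Let $T$ be a tangle.
\begin{itemize}
\item[(i)] We have $p(T)\in(u-1)\Lambda$. If $D(T)=0$, then
$p(T)\in(u-1)^2\Lambda$.
\item[(ii)] Suppose that the $N$-closure of $T$ is a knot $K_0$, and
that its $D$-closure is a link $K'\cup K''$ of linking number zero.
Then, at $\alpha=1$:
\[
p(T)=\bigl(a_2(K_0)-a_2(K')-a_2(K'')\bigr)(u-1)^2
+\text{higher powers of }(u-1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The three links on the left of the following identity form a skein
triple:
\begin{equation}
N(Tt)-N(T)-yD(T)=\frac{y(u+1)}{u-1}\,p(T).
\label{eq:defect}
\end{equation}
The left side vanishes at $u=-1$ by (b), and at $y=0$ by (c).
If $D(T)=0$, then the first two links have the same $\Delta$, so the
left side also vanishes at $u=1$. This proves (i).

For (ii), let $K_1$ be the $N$-closure of $Tt$, so that
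$a_2(K_1)=a_2(K_0)$. Let $v_3$ be the Vassiliev invariant of order three
which is $0$ on the unknot and $\pm1$ on the positive and negative
trefoils. Its crossing change formula \cite[\S7]{Lescop} is:
\[
v_3(K_1)-v_3(K_0)=
\tfrac12\bigl(a_2(K_1)+a_2(K_0)+\mathrm{lk}(K',K'')^2\bigr)
-a_2(K')-a_2(K'').
\]
Set $\alpha=1$ and $q=e^\xi$, so that $y=8\xi^2+\cdots$.
The coefficient of $\xi^k$ in $LG$ is a Vassiliev invariant of order at
most $k$. The knot invariants of order at most three are spanned by $1$,
$a_2$ and $v_3$, and the values of $LG$ on the two trefoils differ by
$64\xi^3+\cdots$. As $D(T)$ is divisible by $y$, the left side of
(\ref{eq:defect}) is therefore $32(v_3(K_1)-v_3(K_0))\xi^3+\cdots$.
The right side is $(8\xi+\cdots)\,p(T)$, and (ii) follows.
\end{proof}

For example, let $J$ be the band tied in a trefoil with zero framing.
Then $D(J)=1$, and $\lambda(J)$ is an invariant of the $W$-coloured
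trefoil, so it does not depend on $\alpha$. Applying (ii) to $\rho J$
gives:
\begin{equation}
\lambda(J)=1-2(u-1)^2+\cdots\ \in\mathbb{Z}[u^{\pm1}].
\label{eq:J}
\end{equation}

\section{Some commutative algebra}

Let $\cM$ be a submonoid of $\K^\times$, and let $R$ be the subring of
$\K$ which it generates. For $r\in R$, let $\|r\|$ be the least number
of terms in an expression $r=\sum\pm m_i$ with each $m_i\in\cM$.
We call $\cM$ \emph{expanding} if there is no ring homomorphism
$\chi:R\to\mathbb{C}$ with $|\chi(m)|\leqslant1$ for all $m\in\cM$.
The following argument is modelled on Gel'fand's proof of Wiener's
lemma.

\begin{lemma}\label{lem:short}
If $\cM$ is expanding, then there is a constant $C$ such that
$\|n\|\leqslant C(1+\log n)^C$ for every positive integer $n$.
\end{lemma}

\begin{proof}
Let $\mathfrak{k}$ be the kernel of the map from the monoid ring
$\mathbb{Z}\cM$ onto $R$. Characters of the commutative Banach algebra
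$\ell^1(\cM)$ have norm one, so none of them annihilates $\mathfrak{k}$.
Thus $\mathfrak{k}$ lies in no maximal ideal, and so its complex span is
dense in $\ell^1(\cM)$. Choose an element of this span at distance less
than $1/2$ from $1$. Taking its real part, approximating by rationals
and clearing denominators, we obtain a relation in $R$ with integer
coefficients:
\[
b=\sum_{m\in F}a_m m,\qquad b>0,\qquad \sum_{m\in F}|a_m|\leqslant b/2,
\]
where $F\subset\cM$ is finite.

Given an integer combination of elements of $\cM$, divide each
coefficient by $b$, rounding towards zero. Set the remainders aside, and
rewrite the multiples of $b$ by means of the relation. The sum of the
absolute values of the coefficients not set aside is at least halved.
Starting from $n\cdot1$, the process therefore stops after at most
$2+\log_2n$ rounds. After $j$ rounds only products of $j$ elements of
$F$ occur, so the next round sets aside at most $b(j+1)^{|F|}$ terms.
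\end{proof}

The second lemma will provide subtraction. It rests on the
representation theorem of Krivine, Kadison and Dubois
\cite{Krivine,Marshall}, in the following form. Let $A$ be a commutative
ring containing $\mathbb{Q}$, and let $A_+$ be a subsemiring which
contains the nonnegative rationals but not $-1$. If for each $a\in A$
there is an integer $n$ with $n-a\in A_+$, then some ring homomorphism
$A\to\mathbb{R}$ is nonnegative on $A_+$.

\begin{lemma}\label{lem:place}
Let $\cG$ be a subgroup of $\K^\times$ in which no nonempty sum of
elements is zero. Then there is a place
$\varphi:\K\to\mathbb{C}\cup\{\infty\}$ with
$\varphi(\cG)\subset[0,\infty]$.
\end{lemma}

\begin{proof}
Let $B$ be the set of quotients of nonempty sums of elements of $\cG$.
It is closed under addition, multiplication and division, and does not
contain $0$. Let $A$ consist of those $a\in\K$ such that $n\pm a\in B$
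for some positive integer $n$. This is a ring, because:
\[
2(nn'\pm aa')=(n+a)(n'\pm a')+(n-a)(n'\mp a').
\]
The representation theorem gives a homomorphism $A\to\mathbb{R}$ which
is nonnegative on $A\cap B$. By Chevalley's theorem, it extends to a
place $\varphi$ as in the statement. For $x\in\cG$, both $x/(1+x)$ and
$1/(1+x)$ lie in $A\cap B$, so $\varphi(x)\in[0,\infty]$.
\end{proof}

\section{Some templates}

Let $\cS\subset\K^3$ be the set of all $\K$-multiples of operators of
tangles. Our aim is to show that $\cS=\K^3$.
A \emph{template} is a tangle with a hole into which another tangle may
be inserted. It defines a linear map which preserves $\cS$.
By (\ref{eq:ring}), we may use $P$ as a part of a template.
The matrix of a template has entries in $\Lambda_1$, by
Lemma~\ref{lem:int}(i) and because $I$, $E$ and $t$ form a basis of
$\Lambda_1^3$.

We shall twice use the specialisation $\alpha=0$. There $V$ has a
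three-dimensional irreducible submodule $X$, of quantum dimension $-1$,
and the quotient is the trivial module $\mathbf{1}$.
Moreover $X\otimes X^*=\mathbf{1}\oplus W$.
Quantum traces are additive on short exact sequences, so a closed
component coloured by $V$ contributes the sum of the contributions of
the colours $X$ and $\mathbf{1}$.

Our first template is the doubled Hopf link of \cite{EKT}.
Draw the $N$-closure of $T$ in an annulus, and place this annulus,
untwisted, as a ring around the band $I$. Call the result $G(T)$.

\begin{lemma}\label{lem:hopf}
We have
$G(T)=(\sigma-2)\bigl(0,\ (\sigma-2)d\lambda(T),\
\sigma\lambda(T)-2D(T)\bigr)$.
\end{lemma}

\begin{proof}
The $D$-closure is split. The symmetry of the Hopf link gives
$N(G(T))=N(T\cdot O^2)=(\sigma-2)^2d\lambda(T)$.

By (\ref{eq:ring}), a ring coloured by $V$ or $V^*$ acts on $W$ as
$2-\sigma$. Taking $\alpha=0$, we see that a ring coloured by $X$ or
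$X^*$ acts on $W$ as $1-\sigma$. Hence a ring coloured by $W$ acts as
$(1-\sigma)^2-1=\sigma(\sigma-2)$, and a ring coloured by $Q$ acts as
$(\sigma-2)^2-\sigma(\sigma-2)=-2(\sigma-2)$.
Now write $T=\lambda(T)P+D(T)(I-P)+\mu E$. The last term contributes a
split circle, hence zero, and the formula follows.
\end{proof}

Next, for $k\neq0$, put
$\Gamma_k(T)=\rho\bigl(t^{-k}\cdot(T\oplus t^k)\bigr)$.
Lemma~\ref{lem:calc} gives:
\begin{equation}
\begin{gathered}
\Gamma_k(E)=E,\qquad
D(\Gamma_kT)=N\bigl(T\cdot(t^k\oplus t^{-k})\bigr),\\
\Gamma_k(D,N,p)\equiv\bigl(0,\ N,\ (1-u^{-k})p\bigr)\pmod y.
\end{gathered}
\label{eq:Gamma}
\end{equation}
In particular, $D$ and $\lambda$ are both nonzero on $\Gamma_kP$ and on
$\Gamma_1(I-P)$. For $\lambda$ this is visible modulo $y$. For $D$, the
values are $d\lambda(t^k\oplus t^{-k})$ and $y(y+u+1)/u$, and
$\lambda(t^k\oplus t^{-k})\equiv(u^k-1)(u^{-k}-1)$.

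\begin{lemma}\label{lem:ribbon}
\begin{itemize}
\item[(i)] There is a tangle $Z$ with $D(Z)=0$, $N(Z)\equiv1\pmod y$ and
$\lambda(Z)\neq0$.
\item[(ii)] For each $Y\in\K^3$ which is not a multiple of $E$, there is
a template $\Phi$ with $\Phi(E)=E$, $D\circ\Phi=0$ and
$\lambda(\Phi Y)\neq0$.
\item[(iii)] For each $k\neq0$, there is a template $\Phi_k$ with
$\Phi_k(E)=E$ and $\Phi_k(P)=\beta_kP+\mu_kE$, where
$0\neq\beta_k\in(u-1)\Lambda$ and $\mu_k\in\Lambda_1$. Moreover:
\[
\beta_k\equiv u^{j_k}(1-u^{-k})\beta\pmod y,
\]
where $j_k\in\mathbb{Z}$, and $\beta\in\Lambda_1$ is independent of $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_1$ and $U_2$ be circles bounding disjoint flat discs. Join them by
a band which leaves $U_1$, passes once through the disc of $U_2$, then
once through the disc of $U_1$, and ends on $U_2$.
Removing a small ball about a point of the band leaves a tangle $Z$.
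Its $D$-closure is the unlink and its $N$-closure is a ribbon knot.
The Alexander polynomial of this knot is $f(x)f(x^{-1})$, where
$f(x)=1+x^a(x^b-1)$ and $a,b=\pm1$ are the signs of the two passages
\cite{Terasaka}. Thus $a_2=2ab\neq0$, and (i) follows from
Lemma~\ref{lem:int}(ii).

Now replace $U_1$ by the $N$-closure of $T$, drawn in a thin collar of
$U_1$ in its disc. Keep the band attached to the outer strand, and call
the resulting tangle $\Psi(T)$. Its $D$-closure is split, so
$D\circ\Psi=0$. For $T=E$, the curve in the collar bounds a disc which
the band does not pierce. It may be retracted along the band, so
$\Psi(E)=E$. For $T=I$, the inner circle of the collar is a ring around
the band, so $\Psi(I)=O\cdot Z$ and $\lambda(\Psi I)\neq0$.
It follows that $\lambda\circ\Psi=\beta'D+\beta\lambda$, with
$\beta,\beta'\in\Lambda_1$ not both zero.

If $D(Y)\lambda(Y)\neq0$, then
$\lambda(\Psi(t^jY))=\beta'D(Y)+\beta u^j\lambda(Y)$ is nonzero for some
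$j$. Otherwise $Y$ is, modulo $E$, a nonzero multiple of $P$ or of
$I-P$, and we apply $\Gamma_1$ first. This proves (ii).

For (iii), take $\Phi_k(T)=\Psi(t^{j_k}\Gamma_kT)$, with $j_k$ chosen so
that $\beta_k=\lambda(\Phi_kP)$ is nonzero. The congruence follows from
(\ref{eq:Gamma}). Since $P=(t-I-\varepsilon E)/(u-1)$,
Lemma~\ref{lem:int}(i) gives $\beta_k\in(u-1)\Lambda$.
\end{proof}

The last template is designed to produce a cancellation modulo $y$.
Let $\cP$ be the set of products $\pm u^j\prod_i(u^{k_i}-1)$ in which
there is at least one factor $u^{k_i}-1$, and every $k_i$ is nonzero.

\begin{lemma}\label{lem:fan}
There is a template $\Gamma_*$ such that:
\[
\Gamma_*(E)=df\,E,\qquad D(\Gamma_*P)=df',\qquad
\lambda(\Gamma_*P)\equiv0\pmod y,
\]
where $f,f'\in\Lambda_1$ are congruent modulo $y$ to elements of $\cP$.
\end{lemma}

\begin{proof}
Firstly, for each $p\in\cP$ there is a tangle $S\equiv(1,0,p)\pmod y$
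with no closed components, whose strands join top to bottom.
To see this, start from $\rho t^k\equiv(0,1,u^k-1)$, apply templates
$\Gamma_{k'}$, multiply by a power of $t$, and finally apply $\rho$.
Both signs occur, as $u^{-k}-1=-u^{-k}(u^k-1)$.

Secondly, the monoid generated by $u^{\pm1}$ and all $(u^k-1)^{-1}$ is
expanding. Indeed, $|\zeta|=1$ implies
$\inf_{k\neq0}|\zeta^k-1|=0$. The identity $m=mu/(u-1)-m/(u-1)$ lets us
lengthen a signed sum of its elements by one term at a time.
So Lemma~\ref{lem:short} gives, for large $n$, elements
$p_1=u-1,\ p_2,\dots,p_n$ of $\cP$ with:
\begin{equation}
\sum_{i=1}^n\frac1{p_i}=\frac1u-n.
\label{eq:egypt}
\end{equation}
Choose tangles $S_i\equiv(1,0,p_i)$ as above, with $S_1=t$.

Consider the plane graph with a top vertex $a$, a bottom vertex $b$, and
vertices $v_0,\dots,v_n$ placed from left to right between them. Its
edges are labelled as follows, where $1\leqslant i\leqslant n$ and
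$v_{n+1}$ stands for $a$:
\[
\begin{array}{c|ccccc}
\text{edge}&av_0&v_0b&v_0v_1&v_iv_{i+1}&v_ib\\\hline
\text{label}&t&t^{-1}&T&P&S_i
\end{array}
\]
Thicken the vertices to discs and the edges to bands, insert each label
in its band, and open $a$ to the top and $b$ to the bottom. The boundary
is a tangle $F(T)$. We put $\Gamma_*=\rho\circ F$.

When $a$ and $b$ are joined by a plain band on the left, the part of the
graph from $v_1$ onwards reduces, by series and parallel compositions,
to a single edge. Its label is $L_1$, where:
\[
L_n=S_n\oplus P,\qquad
L_i=S_i\oplus(P\cdot L_{i+1})=\lambda(L_{i+1})\,(S_i\oplus P).
\]
Here $D(S_i\oplus P)=d\lambda(S_i)$ and $\lambda(S_i\oplus P)\equiv p_i$.
For $T=E$, the labels $t$ and $t^{-1}$ cancel to give such a plain band,
and the rest is a connected summand. Thus $F(E)=D(L_1)I=df\,I$, with
$f\equiv up_2\cdots p_n$. Similarly:
\[
N(F(P))=N\bigl((t\oplus t^{-1})\cdot P\cdot L_1\bigr)=df',\qquad
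f'\equiv(2-\sigma)p_1\cdots p_n.
\]
Also $D(F(P))\equiv0$ by (c). It remains to show that
$\lambda(F(P))\equiv0$.

Set $\alpha=0$. Since $W$ occurs in the subquotient $X\otimes X^*$ of
$V\otimes V^*$, we may compute $\lambda$ with the two open strands
coloured by $X$. Represent each $P$ by two $V$-coloured rings, as in
(\ref{eq:ring}). The other closed components correspond to the bounded
faces of the graph, and we expand the colour of each as
$X+\mathbf{1}$. Every bounded face meets an edge labelled $P$. If the
face has colour $\mathbf{1}$, then the rings on that edge encircle at
most one $X$-coloured strand. They then act as zero, because the value
of the Hopf link vanishes at $\alpha=0$. So only the term in which all
faces have colour $X$ survives.

In that term, a label $(D,N,p)$ acts on
$X\otimes X^*=\mathbf{1}\oplus W$ with eigenvalues $D$ and $D+p$.
As a circle has value $-1$, the label equals $(D+p)I+pE$.
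Expanding every edge gives the usual sum over spanning subgraphs of the
Potts model (see \cite{Sokal}), and $\lambda$ is the coefficient of $I$.
By Euler's formula, for an edge set $A$ which connects $a$ to $b$, the
number of circles is congruent modulo $2$ to $|A|$ plus a constant.
Hence $\lambda(F(P))$ is, at $\alpha=0$, a multiple of:
\[
\sum_{A\text{ connecting }a\text{ to }b}\ \prod_{e\in A}r_e,
\qquad r_e=-1-\frac{D_e}{p_e}.
\]
For the labels $P$, $t$, $t^{-1}$ and $S_i$, the weights are
respectively:
\[
-1,\qquad r_+=\frac{-u}{u-1},\qquad r_-=\frac1{u-1},\qquad
r_i=-1-\frac1{p_i}.
\]
The sum over all $A$ is $\prod_e(1+r_e)=0$, so we may instead sum over
those $A$ which do not connect $a$ to $b$.

Fix the edges of $A$ outside the path $v_0v_1\cdots v_{n+1}$. They attach
some vertices of the path to $a$ or to $b$, and none to both. We regard
$v_{n+1}$ as attached to $a$. These vertices cut the path into segments.
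A segment of length $l$ whose ends are attached to opposite sides must
not lie wholly in $A$, and so contributes $-(-1)^l$. Any other segment
is unconstrained, and contributes $0$. Thus $v_0$ must be attached, and
the attachments must alternate. Either $v_0$ is attached to $b$ and none
of $v_1,\dots,v_n$ is, or $v_0$ is attached to $a$ and exactly one $v_i$
is attached to $b$. Up to sign, the total is:
\[
r_+\sum_{i=1}^nr_i-r_-
=\frac{u}{u-1}\Bigl(n+\sum_{i=1}^n\frac1{p_i}-\frac1u\Bigr),
\]
which is zero by (\ref{eq:egypt}).
\end{proof}

\section{The links}

Most of the work concerns the operators with $D=0$. Put:
\[
\cW=\{w\in\K: P+wE\in\cS\},\qquad
\cC=\{\lambda(T)/D(T): T\in\cS,\ \lambda(T)D(T)\neq0\}.
\]
The set $\cC$ is closed under multiplication, and contains $u^{\pm1}$.
The operators $P$, $O$, $G(t)$ and $Z$ give the following elements of
$\cW$:
\begin{equation}
0,\qquad w_1=-\frac{y(y+u+1)}{(u-1)^2},\qquad
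w_2=-\frac{2y}{(u-1)^2},\qquad w_3=\frac{N(Z)}{\lambda(Z)}-d.
\label{eq:seeds}
\end{equation}
Since $T\cdot(P+wE)=\lambda(T)P+D(T)wE$, and by
Lemma~\ref{lem:ribbon}(iii), the set $\cW$ is preserved by the maps:
\begin{equation}
w\mapsto w/c\quad(c\in\cC),\qquad\qquad
w\mapsto(w+\mu_k)/\beta_k\quad(k\neq0).
\label{eq:maps}
\end{equation}
From now on, $\cM$ is the monoid generated by the slopes $1/c$ and
$1/\beta_k$ of these maps, and $R_0$ is the ring generated by $\cM$.

Conversely, elements $w,w'\in\cW$ give the operators $\rho(P+wE)$ and
$(P+wE)\oplus(P+w'E)$. Writing $\delta=1/d$, we deduce that $\cC$
contains each of:
\begin{equation}
1+\frac1{d+w},\qquad\qquad 3+\delta+\delta(w+w'),
\label{eq:back}
\end{equation}
whenever it is defined and nonzero.

\begin{lemma}\label{lem:ring}
The ring $R_0$ contains $\Lambda$. The elements $u-1$, $u+1$, $y+u-1$
and $\beta_k$ are units of $R_0$, and every element of $\cP$ is a unit
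modulo $yR_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hopf}, $G(t^{-1})$ is proportional to $(0,y,1-u)$.
Also:
\[
t\oplus t=\bigl(y(u+3),\ y^2,\ (u-1)(2y+u-1)\bigr).
\]
The operator $t\oplus t\oplus(0,y,1-u)$ therefore lies in $\cS$, and
has:
\[
D=-(u-1)\,y(y+u+1),\qquad \lambda=-(u-1)\bigl(2uy+(u-1)^2\bigr).
\]
So $y(y+u+1)=m(2uy+(u-1)^2)$ for some $m\in\cM$, and $y$ is integral
over $R_0$. Consequently, an element of $R_0$ which is invertible in
$R_0[y]$ is invertible in $R_0$. This applies to $u-1$, which divides
$\beta_1$ in $\Lambda$. The tangle $\rho t$ gives $y/(y+u-1)\in\cM$,
whence $(y+u-1)^{-1}\in R_0$. This element is also invertible in
$R_0[y]$, so $y\in R_0$.

Thus $\Lambda_1\subset R_0$, and each $\beta_k$ is a unit. By
Lemma~\ref{lem:ribbon}(iii), each $u^k-1$ is then a unit modulo $y$.

Lastly, let $Y=t\oplus t^2\oplus t^2$. Modulo $u+1$ we have $d\equiv0$,
$t\equiv(1,y,-2)$ and $t^2\equiv(1,2y,0)$, so $D(Y)\equiv8y^2$ and
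$\lambda(Y)\equiv0$. However $\lambda(Y)\neq0$, since it is congruent to
$(u-1)(u^2-1)^2$ modulo $y$. Hence $D(Y)/\lambda(Y)\in\cM$, and
$8y^2\in(u+1)R_0$. By what we have proved, $2$ and $y$ are units modulo
$u+1$. So $u+1$ is a unit.
\end{proof}

\begin{lemma}\label{lem:exp}
The monoid $\cM$ is expanding.
\end{lemma}

\begin{proof}
Suppose that $\chi:R_0\to\mathbb{C}$ is a homomorphism with
$|\chi|\leqslant1$ on $\cM$. Then $\zeta=\chi(u)$ has modulus one, and
$\zeta\neq\pm1$ by Lemma~\ref{lem:ring}.
If $\chi(y)=0$, then $|\chi(\beta_k)|=|\zeta^k-1|\,|\chi(\beta)|$ is
less than $1$ for some $k$, a contradiction.

If $\chi(y)\neq0$, then $\chi(\varepsilon)\neq0$. The tangle $\rho t^k$
gives the following element of $\cC$:
\[
c_k=1+\frac{u^k-1}{k\varepsilon+d(u^k-1)}.
\]
The ratio $(\zeta^{-1}-1)/(\zeta-1)=-\zeta^{-1}$ is not real. So there
are signs $\eta$ and $\eta'$ for which
$\eta'(\zeta^\eta-1)/\chi(\varepsilon)$ has negative real part.
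Let $k\to\eta'\infty$ along a sequence with $\zeta^k\to\zeta^\eta$.
Then eventually $|\chi(1/c_k)|>1$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:minus}
The number $-1$ is a sum of elements of $\cM$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of finite sums of elements of $\cM$, including
$0$. Then $\mathfrak{j}=\Sigma\cap(-\Sigma)$ is an ideal of $R_0$. If a
sum of elements of $\cM$ lies in $\mathfrak{j}$, then so does each of
its terms. We must show that $\mathfrak{j}=R_0$.

We first claim that every prime ideal $\fp\supset\mathfrak{j}$ contains
$y$. Suppose not, and let $\cG$ be the group generated by
$\cM\setminus\fp$. A vanishing sum in $\cG$ would, on clearing
denominators, put an element of $\cM\setminus\fp$ in $\mathfrak{j}$.
So Lemma~\ref{lem:place} provides a place $\varphi$ with
$\varphi(\cG)\subset[0,\infty]$.

For $c\in\cC$, put $g=(\sigma-2/c)/(\sigma-2)\in R_0$. If $g\neq0$, then
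$d/g-d\in\cW$ by Lemma~\ref{lem:hopf}. Using this element and $w_2/c$ in
(\ref{eq:back}), we see that each of the following lies in $\cC$
whenever it is defined and nonzero:
\[
A(c)=1+\delta g,\qquad B(c)=3+\delta-\frac2{(u+1)c},\qquad
C(c)=1+\delta+\frac2g.
\]
An element of $\cC$ which lies in the local ring $(R_0)_\fp$ belongs to
$\cG$, and $\delta$ lies in this local ring. So the nonzero values of
$A(c)$ and $B(c)$ belong to $\cG$, as do those of $C(c)$ when
$g\notin\fp$. In particular $1+\delta=A(1)\in\cG$, so $\varphi(\delta)$
is real or infinite. Also $u\in\cG$. We now find an element of $\cG$ on
which $\varphi$ is finite and negative.

Suppose that $\varphi(u)\neq1$, and choose $v=u^{\pm1}$ with
$\varphi(v)\in(1,\infty]$. If $\varphi(\delta)$ is finite, take
$v^{1-j}\bigl(3+\delta-2v^j/(v+1)\bigr)$ with $j$ large; the second
factor is $B(c)$ for a power $c$ of $u$. If $\varphi(\delta)=\infty$,
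take $v^{1-j}A(v^{-j})/(1+\delta)$ with $j$ large. Its value under
$\varphi$ is that of $(\sigma v^{1-j}-2v)/(\sigma-2)$, which is finite
and negative.

Suppose instead that $\varphi(u)=1$. Take $c=\lambda(J)^n$ with
$n\geqslant1$, and write $g_n$ for the corresponding $g$. By
(\ref{eq:J}), $\varphi(g_n)=1-4n$. If $\varphi(\delta)=\infty$, then
$A(c)/(1+\delta)$ is the element we seek. If $\varphi(\delta)$ is finite
and positive, we take $A(c)$ with $n$ large. So assume that
$\varphi(\delta)\leqslant0$. The elements $g_n$ and $g_{n+1}$ cannot
both lie in $\fp$, as this would force $\sigma-2\in\fp$. Hence for some
$n$, the element $c'=C(c)$ lies in $\cC\cap\cG$ and has
$\varphi(c')\neq0$. Then $0<\varphi(c')<1$, and we take $B(c'^{\,k})$
with $k$ large. In every case we have a contradiction, and the claim is
proved.

Thus $y^l\in\mathfrak{j}$ for some $l$. By Lemma~\ref{lem:ribbon}(iii),
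$1/\beta_1+u^i/\beta_{-1}\in yR_0$ for some $i$. The $l$th power of this
element is a sum of elements of $\cM$ and lies in $\mathfrak{j}$.
Therefore the unit $\beta_1^{-l}$ lies in $\mathfrak{j}$.
\end{proof}

We now come to addition, which arises from the relation $E^2=0$.

\begin{lemma}\label{lem:add}
For $i=0,1$ there are $\gamma_i\in\K^\times$ and $\kappa_i\in\K$ such
that:
\begin{equation}
\gamma_i(w+w')+\kappa_i\in\cW\qquad\text{for all }w,w'\in\cW.
\label{eq:add}
\end{equation}
In the ring $R=R_0[\gamma_0,\gamma_1]$, the element $\gamma_0$ divides
$y$ and $\gamma_1$ is a unit modulo $y$. Moreover,
$\kappa_0\in R[1/y]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a template with $\Gamma(E)=sE$ and $D(\Gamma P)=s'$,
where $ss'\neq0$. Put $Y=(\Gamma P)^2$. Then:
\[
\Gamma(P+wE)\cdot\Gamma(P+w'E)=Y+ss'(w+w')E.
\]
Apply a template $\Phi$ given by Lemma~\ref{lem:ribbon}(ii), and write
$\Phi(Y)=\pi P+\mu E$, with $\pi,\mu\in\Lambda_1$ and $\pi\neq0$.
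We obtain (\ref{eq:add}) with $\gamma=ss'/\pi$ and $\kappa=\mu/\pi$.

For $i=0$, take $\Gamma=\Gamma_1$. Then $ss'=d(2-\sigma)$ is $y$ times a
unit of $R_0$, which gives the assertions about $\gamma_0$ and
$\kappa_0$.

For $i=1$, take $\Gamma=\Gamma_*$. As $\lambda\circ\Phi$ vanishes on
$E$, the element $\pi$ is a $\Lambda_1$-linear combination of
$D(\Gamma_*P)^2$ and $\lambda(\Gamma_*P)^2$. By Lemma~\ref{lem:fan}, it
lies in $y^2\Lambda_1\subset d^2R_0$. So $\gamma_1=d^2ff'/\pi$ divides
$ff'$ in $R$, and $ff'$ is a unit modulo $y$ by Lemma~\ref{lem:ring}.
\end{proof}

\begin{theorem}\label{thm:real}
Every nonzero vector $(D,N,p)\in\K^3$ is proportional to the operator of
a tangle, with nonzero factor. That is, $\cS=\K^3$.
\end{theorem}

\begin{proof}
Let $\cV=\{w-w':w,w'\in\cW\}$. This set contains $\cW$ and is closed
under negation. By (\ref{eq:add}), $\gamma_i(\cV+\cV)\subset\cV$.
By this and (\ref{eq:maps}), $\cV$ is preserved by the monoid $\cM'$
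generated by $\cM$, $\gamma_0$ and $\gamma_1$. Measuring lengths in $R$
with respect to $\cM'$, we have:
\begin{equation}
\gamma_i^ar\,\cV\subset\cV\qquad\text{whenever }\|r\|\leqslant2^a.
\label{eq:tree}
\end{equation}

By Lemma~\ref{lem:add}, we may write $1=r_0\gamma_0+r_1\gamma_1$ in $R$.
Fix $r\in R$, and expand:
\[
r=r(r_0\gamma_0+r_1\gamma_1)^{2a}=\gamma_0^ah_0+\gamma_1^ah_1.
\]
Here $h_0$ and $h_1$ are integer polynomials in a fixed finite subset of
$\cM'$. Their degrees grow at most linearly with $a$, and their
coefficients at most exponentially. By Lemmas~\ref{lem:short}
and~\ref{lem:exp}, $\|h_0\|$ and $\|h_1\|$ are bounded by a polynomial
in $a$. So (\ref{eq:tree}) applies for large $a$, and shows that
$rv\in\cV+\cV$ for every $v\in\cV$. Consequently, $\gamma_i^3$ times any
$R$-linear combination of four elements of $\cV$ lies in $\cV$.

The $R$-span of the elements $w_1,w_2,w_3$ of (\ref{eq:seeds}) contains
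$(u-1)^2(w_2-w_1)=y(y+u-1)$, hence $y$. It also contains
$\lambda(Z)w_3\in1+y\Lambda_1$, hence $1$. Therefore:
\begin{equation}
\gamma_i^3(R+Rv)\subset\cV\qquad\text{for every }v\in\cV.
\label{eq:diff}
\end{equation}

Next we return from $\cV$ to $\cW$. By Lemma~\ref{lem:minus}, write
$-1=m_1+\dots+m_e$ with $m_j\in\cM$, and choose $k$ with $e<2^k$.
Each $m_j$ is the slope of an affine map which preserves $\cW$ and has
constant term in $R_0$. Apply the $k$-fold iterate of (\ref{eq:add}) to
$w$, to the $e$ images of $w'$ under these maps, and to zeros. This
shows that $x_i+\gamma_i^k(w-w')\in\cW$, where $x_i$ is independent of
$w$ and $w'$. Note that $x_i\in\cW$ and $x_0\in R[1/y]$.
With (\ref{eq:diff}), we obtain:
\begin{equation}
x_i+\gamma_i^{k+3}(R+Rx_i)\subset\cW\qquad(i=0,1).
\label{eq:coset}
\end{equation}
On the other hand, the first expression in (\ref{eq:back}) gives:
\begin{equation}
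(1+d+w)^{-1}\in R\qquad\text{whenever $w\in\cW$ and }1+d+w\neq0.
\label{eq:inverse}
\end{equation}

Suppose that $\fm$ is a nonzero maximal ideal of $R$ with $y\notin\fm$.
Then $\gamma_0\notin\fm$ and $x_0\in R_\fm$. So we can choose $r\in R$
such that $1+d+x_0+\gamma_0^{k+3}r$ is a nonzero element of $\fm R_\fm$.
This contradicts (\ref{eq:coset}) and (\ref{eq:inverse}). Hence every
nonzero maximal ideal contains $y$, and so $\gamma_1$ is a unit of $R$.
Now (\ref{eq:coset}) with $i=1$ gives $R\subset\cW$, and
(\ref{eq:inverse}) shows that $R$ is a field. Thus $\cW=R=\K$.

We have shown that $\cS$ contains the plane $D=0$. Applying $\rho$, it
contains the plane $N=0$. Applying $\Gamma_1$ to the operators $P+wE$,
it contains all vectors $(1,N,p_0)$ for one fixed $p_0\neq-1$.
By (\ref{eq:prod}), the products $(1,N,p_0)\cdot(1,0,p)$ exhaust the
vectors with $D=1$.
\end{proof}

Taking the vector $(1,f,0)$, we immediately deduce the following.

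\begin{corollary}
Every $f\in\K^\times$ is the ratio of the Links--Gould polynomials of
two links. In particular, every nonzero element of $\Lambda$ divides a
nonzero Links--Gould polynomial.
\end{corollary}

To obtain nonsplit links, recall that a two-string tangle is
\emph{prime} if it is locally trivial and no properly embedded disc in
its complement separates its components. Gluing two prime tangles gives
a prime, nonsplit link, by work of Lickorish and Nakanishi; see
\cite{Lickorish} and \cite[\S3.5]{Kawauchi}.

\begin{theorem}\label{thm:links}
There is an integer $\ell_0$ such that, for every $\ell\geqslant\ell_0$,
there are infinitely many prime, nonsplit oriented links $L$ of $\ell$
components with $LG_L(\tau,q)=0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:real}, there is a tangle $T_0$ whose operator is a
nonzero multiple of $I-P=(1,-d,-1)$. Deleting a local connected summand
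only rescales the operator, so we may assume that $T_0$ is locally
trivial.

For $j,k\geqslant1$, put $T_{j,k}=O^j\cdot G(t^k)$. By (\ref{eq:ring})
and Lemma~\ref{lem:hopf}, its operator is
$(2-\sigma)^j(\sigma-2)(\sigma u^k-2)P$, which is nonzero. This tangle
is locally trivial, since all its components are unknotted and each
closed component links both strings.

We check that these tangles are prime. A disc cannot cut off closed
components alone, as the operators are nonzero. If a disc separated the
two strings, then by local triviality the tangle would be rational.
By (c), one of $D$ and $N$ would then be congruent to $1$ modulo $y$.
However, for multiples of $I-P$ and of $P$ we have $N=dp\equiv0$, and
$D\in\{-p,0\}\subset(u-1)\Lambda$. So this is impossible.

The $N$-closure $L_{j,k}$ of $T_0\cdot T_{j,k}$ is therefore prime and
nonsplit. Its polynomial is zero, because $(I-P)P=0$. Its number of
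components is $j$ plus a constant. The two closed components of $G(t^k)$
have linking number $\pm k$, so for each $j$ there are infinitely many
distinct links $L_{j,k}$.
\end{proof}

\section{Extensions}

We finish with the other invariants $LG^{m,n}$. When $m$ and $n$ are
both odd, there is a much simpler reason for vanishing, as
$V\otimes V^*$ has no typical summand to play the part of $W$.

\begin{theorem}\label{thm:odd}
Let $m$ and $n$ be odd. Then the ring $O$ acts nilpotently in the
construction of $LG^{m,n}$. Hence $LG^{m,n}$ also vanishes on the links
$L_{j,k}$ of Theorem~\ref{thm:links}, for all $j\geqslant4^{mn}$.
\end{theorem}

\begin{proof}
Let $V$ now be the $2^{mn}$-dimensional module, and let $\varrho$ be the
Weyl vector. A ring coloured by $V$ acts on a highest weight module of
weight $\mu$ by the supercharacter of $V$, evaluated at
$q^{\pm2(\mu+\varrho)}$ \cite[\S2]{GP}. By the product formula for this
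supercharacter, the scalar is zero whenever $\mu+\varrho$ is orthogonal
to an odd root.

By the Cauchy formula, $V\otimes V^*$ has the character of the sum of
the Kac modules with highest weights:
\[
\mu=(\nu_1,\dots,\nu_m\,|\,{-\nu'_n},\dots,-\nu'_1),
\]
where $\nu$ is a partition in the $m\times n$ rectangle and $\nu'$ is
its conjugate. The products of $\mu+\varrho$ with the positive odd roots
are the differences between elements of the two sets:
\[
A=\{\nu_i+m-i\}_{i=1}^m,\qquad B=\{\nu'_i+n-i\}_{i=1}^n.
\]
The sets $A$ and $m+n-1-B$ are complementary in $\{0,\dots,m+n-1\}$
\cite[I(1.7)]{Macdonald}. If $A$ and $B$ were disjoint, then $A$ would
be invariant under $x\mapsto m+n-1-x$. This involution has no fixed
point and $|A|$ is odd, so $A$ and $B$ must meet. Thus $O$ acts as zero
on every composition factor of $V\otimes V^*$, a module of dimension
$4^{mn}$.
\end{proof}

Theorems~\ref{thm:links} and~\ref{thm:odd} suggest the following.

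\begin{conjecture}
For all positive integers $m$ and $n$, there is a nonsplit link $L$ with
$LG^{m,n}_L(\tau,q)=0$.
\end{conjecture}

Our proof for $LG^{2,1}$ relies on the fact that the operators with
$D=0$ form a two-dimensional space, and this fails in higher rank.
It also relies on closed components, which are needed to realise $P$.
In particular, it does not decide whether $LG^{2,1}$ detects the unknot,
or the unlink of two components.

\end{document}
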